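\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\supp}{supp}

\title{Rigidity and obstructions for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group over $\C$, let $P$ be a parabolic subgroup and let $X$ be a Schubert variety in $G/P$, possibly singular.

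We extend Bott's rigidity theorem from $G/P$ to $X$: if $G$ is simply laced, then the first cohomology group of the tangent sheaf of $X$ vanishes. For these groups we also decide, by a condition on roots, when $X$ has no deformations at all. For $G$ of type $B_n$ $(n\geq 5)$ we exhibit Schubert varieties with obstructed deformations and compute their Kuranishi spaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected algebraic group over $\C$. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $R$ be the root system and let $R^+$ be the set of roots of $B$; this is opposite to the convention of \cite{ChK}. We write $S=\{\alpha_1,\ldots,\alpha_n\}$ for the simple roots, $s_i$ for the simple reflections, $W$ for the Weyl group and $w_0$ for its longest element.

For a parabolic subgroup $P\supset B$, let $X_P(w)=\overline{BwP/P}$, and put $X(w)=X_B(w)$. We always choose $w$ of maximal length in its coset $wW_P$, so that $X(w)$ is the inverse image of $X_P(w)$ in $G/B$.

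For a projective variety $X$ with tangent sheaf $T_X$, the first order deformations of $X$ form the space $T^1(X)=\operatorname{Ext}^1(\Omega_X,\cO_X)$. The locally trivial ones form the subspace $H^1(X,T_X)$. We call $X$ \emph{rigid} if $T^1(X)=0$. The \emph{Kuranishi space} of $X$ is the base of its semiuniversal formal deformation, and $X$ is \emph{obstructed} if this space is not smooth.

By a theorem of Bott \cite{Bott}, $G/P$ is rigid. Kannan \cite{Ka} showed that the restriction of $T_{G/B}$ to $X(w)$ has no higher cohomology. From his results, Chary, Kannan and Parameswaran \cite{CKP} deduced that the Bott-Samelson-Demazure-Hansen (BSDH) resolutions of $X(w)$ are never obstructed, and that they are rigid when $G$ is simply laced. In the other types, the rigid BSDH-varieties attached to powers of a Coxeter element were found by Chary and Kannan \cite{ChK} and by Kannan and Saha \cite{KS1,KS2}.

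These results leave open the same questions for the Schubert varieties themselves, because a deformation of $X(w)$ need not lift to a resolution. For instance, the Schubert divisor in the Grassmannian of planes in $\C^4$ deforms to a smooth quadric. Deformations of special Schubert varieties were studied by Kleiman and Landolfi \cite{KlL}. Later work has mostly concerned the related problem of finding the subvarieties of $G/P$ homologous to a Schubert variety. See \cite{Cos,RT,CR} for Hermitian symmetric spaces, \cite{LSY} for classical flag varieties, and \cite{HM,DL} for smooth Schubert varieties. In particular, Ding and Li \cite{DL} prove that, in simply laced type, a subvariety homologous to a smooth Schubert variety is a translate of it. Their proof uses the fibre bundle structures of \cite{RS}, which singular Schubert varieties do not have in general.

Our main result makes no assumption on the singularities.

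\begin{theoremA}
If $G$ is simply laced, then $H^1(X,T_X)=0$ for every Schubert variety $X$ in every $G/P$. For each $G$ which is not simply laced, this fails for some $X$.
\end{theoremA}

So, in simply laced type, a Schubert variety can be deformed only by deforming its singularities. To say when this is possible, let
$$A(w)=\{\alpha\in S: w^{-1}(\alpha)>0\}.$$
A \emph{marked subdiagram} is a pair $I\subset J=\{\gamma_1,\ldots,\gamma_k\}\subset S$ of one of the two kinds below, where $J$ is numbered as in Bourbaki. We attach to it a set of roots $\Theta(J,I)$.
\begin{itemize}
\item[(A)] $J$ is of type $A_k$ $(k\geq2)$, $I=\{\gamma_1,\gamma_k\}$, and $\Theta(J,I)=\{\gamma_1+\cdots+\gamma_k\}$.
\item[(D)] $J$ is of type $D_k$ $(k\geq3)$, $I=\{\gamma_1\}$, and
$$\Theta(J,I)=\{\gamma_1+\cdots+\gamma_{k-2}+\gamma_{k-1},\ \gamma_1+\cdots+\gamma_{k-2}+\gamma_k\}.$$
\end{itemize}
In $D_3=A_3$ the root $\gamma_1$ is the middle node. In $D_4$ it may be any end node.

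\begin{theoremB}
Let $G$ be simply laced. Then $X_P(w)$ is rigid if and only if there is no marked subdiagram $(J,I)$ such that $A(w)\cap J=I$ and $w^{-1}(\theta)<0$ for all $\theta\in\Theta(J,I)$.
\end{theoremB}

Unlike their BSDH resolutions, Schubert varieties can be obstructed.

\begin{theoremC}
Let $a,r\geq1$, and let $G$ be of type $B_n$ with $n\geq a+r+3$. There is a Schubert variety for $G$ whose Kuranishi space is the completion at the origin of
$$K_{r,a}=\{(\xi,\tau)\in \operatorname{Mat}_{1\times r}\times\operatorname{Mat}_{r\times a}:\ \xi\tau=0\}.$$
\end{theoremC}

For $r=1$ this is the union of a line and an $a$-dimensional space. The smallest of these Schubert varieties has dimension five and is of type $B_5$. We do not decide whether obstructions occur in simply laced type, and we do not compute $H^j(X,T_X)$ for $j\geq2$.

The idea behind Theorems A and B is as follows. For each $\alpha_i\in A(w)$, the variety $X(w)$ sweeps out the Schubert divisor $X(s_iw_0)$. An embedded deformation of $X(w)$ therefore deforms the equation of this divisor, which is a vector in a fundamental representation. This is an infinitesimal version of the classical Chow form; sweeping by minimal parabolic subgroups was used by Brion \cite{Br} to study multiplicity-free subvarieties. We show that these vectors determine the deformation. Thus $T^1(X)$ embeds in a $B$-module which depends only on $A(w)$. The $B$-eigenvectors of that module correspond to marked subdiagrams, and each of them is detected at a single $T$-fixed point of $X(w)$.

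The paper is arranged as follows. Section 2 collects known facts. Section 3 proves Theorem C. The group is simply laced in Sections 4, 5 and 6. In Section 4 we find the $B$-eigenvectors just mentioned. In Section 5 we construct the Chow forms and study the sections of the normal sheaf. In Section 6 we construct the deformations attached to marked subdiagrams. Section 7 contains the proofs of Theorems A and B.

\section{Preliminaries}
We refer to \cite{BK} for Schubert varieties and to \cite{Ser} for deformation theory. Let $\fg,\fb,\fp$ be the Lie algebras of $G,B,P$, and let $\fn=[\fb,\fb]$. For $\beta\in R^+$ choose an $\mathfrak{sl}_2$-triple $e_\beta,h_\beta,f_\beta$, and write $e_i,h_i,f_i$ when $\beta=\alpha_i$. The point $zB/B$ $(z\in W)$ is also denoted by $z$. For $J\subset S$, let $W_J$ be the corresponding subgroup of $W$, with longest element $w_{0,J}$, and let $P_J=BW_JB$. The homogeneous vector bundle with fibre $V$ is denoted by $\cL(V)$.

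Schubert varieties are normal and Cohen-Macaulay, they have rational singularities, and their structure sheaves have no higher cohomology (see \cite[Chapter 3]{BK}). If $l(uv)=l(u)+l(v)$, the product map
$$\mu:\overline{BuB}\times^B X(v)\longrightarrow X(uv)$$
is birational. Its source and target have rational singularities, so
\begin{equation}\label{rational}
\mu_*\cO=\cO_{X(uv)}\quad\text{and}\quad R^j\mu_*\cO=0\ \text{ for } j\geq1.
\end{equation}

We use the following result of Kannan (see \cite[Lemma 3.4]{Ka}).

\begin{lemma}\label{kannan}
Let $G$ be simply laced, and let $V$ be a $B$-submodule of $\fg$ containing $\fb$. Then $H^j(X(w),\cL(V))=0$ for all $j\geq1$ and all $w\in W$.
\end{lemma}

\begin{lemma}\label{codim}
If $G$ is simply laced, the singular locus of $X(w)$ has codimension at least three.
\end{lemma}
\begin{proof}
The Kazhdan-Lusztig polynomial $P_{x,w}$ equals $1$ when $x\leq w$ and $l(w)-l(x)\leq2$. So $X(w)$ is rationally smooth in codimension two \cite[Appendix]{KL}. By Peterson's theorem \cite{CK}, a rationally smooth point of a Schubert variety of simply laced type is a smooth point.
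\end{proof}

Let $I_X$ be the ideal sheaf of $X=X_P(w)$ in $G/P$, and let $N_X=\mathcal Hom(I_X,\cO_X)$ be the normal sheaf. Let $N'_X\subset N_X$ be the image of $T_{G/P}|_X$. It is also the image of $\fg\otimes\cO_X$, and it equals $N_X$ at the smooth points of $X$. We write $N$ and $N'$ for these sheaves on $X(w)$. Below, a quotient by $\fg$ means the quotient by the image of $\fg$.

\begin{lemma}\label{T1}
Let $G$ be simply laced and let $X=X_P(w)$. There are compatible isomorphisms of $B$-modules
$$T^1(X)\simeq H^0(X(w),N)/\fg,\qquad H^1(X,T_X)\simeq H^0(X(w),N')/\fg .$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{kannan} to $\fp$ and $\fg$. We find that $H^1(X,T_{G/P}|_X)=0$ and that $\fg\to H^0(X,T_{G/P}|_X)$ is onto. The conormal sequence and the sequence
$$0\longrightarrow T_X\longrightarrow T_{G/P}|_X\longrightarrow N'_X\longrightarrow0$$
now give $T^1(X)=H^0(X,N_X)/\fg$ and $H^1(X,T_X)=H^0(X,N'_X)/\fg$. Finally, $N$ and $N'$ are the pull backs of $N_X$ and $N'_X$ under $X(w)\to X$, which is a locally trivial fibration with fibre $P/B$. So the spaces of sections agree.
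\end{proof}

\section{Obstructed Schubert varieties in type $B_n$}
In this section $G=Spin(2n+1,\C)$, and $F_1\subset\cdots\subset F_n$ is the isotropic flag in $\C^{2n+1}$ fixed by $B$. Let $a,r,n$ be as in Theorem C and put $b=n-1-r$. Thus $b-a\geq2$. Let $G/P$ be the variety of isotropic flags $E_1\subset E_{n-1}\subset E_n$, where the subscripts are the dimensions. Define
\begin{equation}\label{X}
X=\{E_\bullet\in G/P:\ E_1\subset F_b,\quad F_a\subset E_{n-1},\quad F_{n-1}\subset E_n\}.
\end{equation}

The subspaces $E_n\supset F_{n-1}$ form a conic $C\simeq\PP^1$. On $C$ we have $E_n/F_{n-1}\simeq\cO(-2)$. Hence the bundle $\cW=E_n/F_a$ splits as
$$\cW=\cO^{b-a}\oplus\cW',\qquad \cW'=\cO^r\oplus\cO(-2),$$
where $\cO^{b-a}=(F_b/F_a)\otimes\cO$. Let $\PP^{b-1}$ be the space of lines in $F_b$, let $\PP(\cW)$ be the bundle of hyperplanes in $\cW$, and put
$$M=\PP^{b-1}\times\PP(\cW).$$
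Sections of $\cO_M(1,1)$ correspond to homomorphisms $\cO^b\to\cW$. The variety $X$ is the divisor in $M$ defined by
$$\mathrm{id}\oplus0:\ \cO^{b-a}\oplus\cO^a\longrightarrow\cO^{b-a}\oplus\cW'.$$
Its equation is $x_1y_1+\cdots+x_{b-a}y_{b-a}=0$, so it is reduced and irreducible. Since $X$ is closed and $B$-stable in $G/P$, it is a Schubert variety.

\begin{lemma}\label{M}
\
\begin{enumerate}
\item The restriction $H^1(M,T_M)\to H^1(X,T_M|_X)$ is an isomorphism.
\item $H^2(M,T_M)=0$, and the natural map $H^1(C,\mathcal End\,\cW)\to H^1(M,T_M)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (1): On each of the two factors of $M$, the line bundle $\cO(-1)$ has no cohomology. By the K\"unneth formula, $T_M(-X)$ has no cohomology.

Proof of (2): For $j\geq1$ we have $H^j(M,T_M)=H^j(\PP(\cW),T_{\PP(\cW)})$. The relative tangent bundle of $\PP(\cW)\to C$ has the same cohomology as $\mathcal End\,\cW/\cO$. Vector fields on $C$ lift to $\PP(\cW)$, since $\cW$ is $SL_2$-homogeneous. As $H^1(C,T_C)=0$, both assertions follow from the relative tangent sequence.
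\end{proof}

Let $\Lambda$ be a $\C$-algebra. A row vector $\xi\in\Lambda^r$ defines an extension
$$0\longrightarrow\cO(-2)\longrightarrow\cW'_\xi\longrightarrow\cO^r\longrightarrow0$$
on $\PP^1_\Lambda$, and $H^0(\cW'_\xi)$ is the kernel of $\xi:\Lambda^r\to\Lambda$. So a homomorphism $\cO^a\to\cW'_\xi$ is the same as a matrix $\tau$ with $\xi\tau=0$. The map $\mathrm{id}\oplus\tau$ then defines a relative divisor
$$X_{\xi,\tau}\subset\PP^{b-1}\times\PP(\cO^{b-a}\oplus\cW'_\xi).$$
In this way we obtain a flat family over $K_{r,a}$ with fibre $X$ at the origin.

\begin{theorem}\label{obstructed}
This family is a semiuniversal deformation of $X$.
\end{theorem}
\begin{proof}
\underline{Step 1:} Every deformation $X_\Lambda$ of $X$ over a local Artin algebra $\Lambda$ is isomorphic to some $X_{\xi,\tau}$.

We first embed $X_\Lambda$ in a deformation $M_\Lambda$ of $M$, by induction along small extensions. At each stage the deformation of $M$ extends, because $H^2(M,T_M)=0$. The obstruction to extending the embedding lies in $H^1(X,T_M|_X)$. Changing the extension of $M$ by a class in $H^1(M,T_M)$ changes this obstruction by the restriction of that class. By Lemma \ref{M}(1), it can be made zero.

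Vector bundles on a curve are unobstructed. So Lemma \ref{M}(2) gives $M_\Lambda=\PP^{b-1}\times\PP(\cW_\Lambda)$ for a deformation $\cW_\Lambda$ of $\cW$ on $\PP^1_\Lambda$. Since $H^1(M,\cO_M)=0$, the relative divisor $X_\Lambda$ is defined by a map $\varphi:\cO^b\to\cW_\Lambda$ lifting $\mathrm{id}\oplus0$.

The map $\varphi$ embeds $\cO^{b-a}$ as a subbundle, whose quotient $\cW'_\Lambda$ is a deformation of $\cW'$. We now use $H^1(C,\cW'^*)=0$ twice. First, it gives a splitting $\cW_\Lambda=\cO^{b-a}\oplus\cW'_\Lambda$ which lifts that of $\cW$. After an automorphism of $\cO^b$ lifting the identity, $\varphi$ becomes $\mathrm{id}\oplus\varphi'$ with $\varphi':\cO^a\to\cW'_\Lambda$. Second, it shows that the surjection $\cW'\to\cO^r$ lifts to $\cW'_\Lambda$, with kernel $\cO(-2)$. Thus $\cW'_\Lambda=\cW'_\xi$, and $\varphi'$ is a matrix $\tau$ with $\xi\tau=0$.

\underline{Step 2:} The Kodaira-Spencer map is injective.

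Suppose that a tangent vector $(\xi,\tau)$ gives the trivial deformation. The singular scheme of $X$ is $\Sigma=\PP^{a-1}\times\PP(\cW')$, and $\mathcal Ext^1(\Omega_X,\cO_X)=\cO_\Sigma(1,1)$. The image of our deformation in
$$H^0(\Sigma,\cO_\Sigma(1,1))=\operatorname{Hom}(\cO^a,\cW')$$
is $\tau$. Hence $\tau=0$. Next, the trivial deformation of $X$ embeds in the deformation of $M$ defined by $\xi$. So the class of the latter restricts to zero in $H^1(X,T_M|_X)$. By Lemma \ref{M}, $\xi=0$.

\underline{Step 3:} Let $\mathcal R$ be the complete local ring of the Kuranishi space, and let $\mathcal S$ be that of $K_{r,a}$ at the origin. Our family gives a homomorphism $\mathcal R\to\mathcal S$, which is onto by Step 2. For each $j\geq2$, Step 1 gives a map $\mathcal S/\mathfrak m^j\to\mathcal R/\mathfrak m^j$ such that the composite
$$\mathcal R/\mathfrak m^j\longrightarrow\mathcal S/\mathfrak m^j\longrightarrow\mathcal R/\mathfrak m^j$$
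is the identity on tangent spaces. The composite is therefore an automorphism. Hence $\mathcal R\to\mathcal S$ is also injective.
\end{proof}

This proves Theorem C.

\begin{corollary}
The completion at $[X]$ of the Hilbert scheme of $G/P$ is the product of a smooth formal scheme and the completion of $K_{r,a}$ at the origin. In particular it is singular. For $r=1$ and $a\geq2$ it is not equidimensional.
\end{corollary}
\begin{proof}
The map from embedded to abstract deformations is smooth if the group $H^1(X,T_{G/P}|_X)=H^2(X,\cL(\fp))$ vanishes. Let $\mathfrak u\subset\fp$ be the nilradical of the stabilizer of $F_n$. Then $\cL(\mathfrak u)|_X$ is pulled back from $C$, and $\fp/\mathfrak u$ is a parabolic subalgebra of $\mathfrak{gl}_n$. The fibres of the flat map $X\to C$ are Schubert varieties for $SL_n$. By Lemma \ref{kannan}, $\cL(\fp)$ has no higher cohomology on them. Since $C$ is a curve, $H^2(X,\cL(\fp))=0$.
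\end{proof}

\section{Some weight vectors in fundamental representations}
In Sections 4, 5 and 6 the group $G$ is simply laced, and we normalize $(\beta,\beta)=2$ for $\beta\in R$. For $\nu$ in the root lattice, write $\nu=\sum m_i(\nu)\alpha_i$, and let $\supp\nu$ be the set of $\alpha_i$ with $m_i(\nu)\neq0$.

Let $V_i$ be the fundamental representation of highest weight $\omega_i$, with highest weight vector $p_i$. For $\beta\in R^+$ we have $e_\beta f_\beta p_i=m_i(\beta)p_i$. Hence $\fg p_i$ has a basis consisting of $p_i$ and the vectors $f_\beta p_i$ with $m_i(\beta)\geq1$.

\begin{lemma}\label{one}
Let $v\in V_i$ be a vector of weight $\omega_i-\nu$ such that $v\notin\fg p_i$ and $\fn v\subset\fg p_i$. Put $J=\supp\nu$. Then we have
\begin{enumerate}
\item $\nu=\alpha_i+\beta$, where $\beta\in R^+$, $(\beta,\alpha_i)=0$ and $m_i(\beta)=1$. In particular, $\nu$ is not a root.
\item $e_iv$ is a nonzero multiple of $f_\beta p_i$.
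\item $(\nu,\alpha_i)=2$, and $(\nu,\alpha_j)=0$ for the other $\alpha_j\in J$.
\item $(J,\{\alpha_i\})$ is a marked subdiagram of kind {\rm(D)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=p_i$ and $m=m_i$. Since $\omega_i-\nu$ is a weight of $V_i$ other than $\omega_i$, we have $m(\nu)\geq1$. If $\nu$ is a root, we subtract a multiple of $f_\nu p$ from $v$ so that $e_\nu v=0$. This does not affect the hypotheses.

Suppose that $e_jv\neq0$. Then $\nu\neq\alpha_j$, so $e_jv$ is a nonzero multiple of $f_\beta p$, where $\beta=\nu-\alpha_j\in R^+$ and $m(\beta)\geq1$. Since $[e_\beta,e_j]v=0$, we get
$$e_je_\beta v=e_\beta e_jv\neq0 .$$
So $\omega_i-\alpha_j$ is a weight of $V_i$, which forces $j=i$. Therefore
\begin{equation}\label{levi}
e_jv=0\quad\text{and}\quad(\nu,\alpha_j)\leq0\qquad\text{for all } j\neq i.
\end{equation}
As $v$ is not a highest weight vector, $e_iv\neq0$. This proves (2), with $\beta=\nu-\alpha_i$. We have $\beta\neq\alpha_i$, because $\omega_i-2\alpha_i$ is not a weight. Three cases remain.

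\underline{Case 1:} $(\beta,\alpha_i)=-1$. Then $\nu$ is a root. By \eqref{levi}, the vector $f_\nu p$ is killed by $e_j$ for $j\neq i$, while $e_if_\nu p$ is a nonzero multiple of $f_\beta p$. So $v-cf_\nu p$ is killed by $\fn$ for a suitable scalar $c$. Hence $v=cf_\nu p$, a contradiction.

\underline{Case 2:} $(\beta,\alpha_i)=1$. Then $\gamma=\beta-\alpha_i$ is a positive root and $(\gamma,\alpha_i)=-1$. The vector $e_\gamma v$ has weight $\omega_i-2\alpha_i$, so it is zero. Rescale $v$ so that $e_iv=v':=[f_i,f_\gamma]p$. Applying the relation $[e_i,[e_i,e_\gamma]]=0$ to $v$ gives
$$e_\gamma e_iv'=2e_ie_\gamma v'.$$
But $e_iv'=f_\gamma p$ and $e_\gamma v'=-f_ip$. Hence $m(\gamma)=-2$, a contradiction.

\underline{Case 3:} $(\beta,\alpha_i)=0$. Then $e_i^2v=0$, since $\beta-\alpha_i$ is not a root. The root $\beta$ is not simple, so there is a $j$ with $(\beta,\alpha_j)=1$. By \eqref{levi}, $(\alpha_i,\alpha_j)=-1$. Thus $\beta-\alpha_j$ and $\delta=\beta-\alpha_j-\alpha_i$ are positive roots, and $e_ie_je_iv=cf_\delta p$ with $c\neq0$. On the other hand, the Serre relation gives
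$$2e_ie_je_iv=e_i^2e_jv+e_je_i^2v=0.$$
Hence $m(\delta)=0$ and $m(\beta)=1$. This proves (1).

We now have $(\nu,\alpha_i)=2=m(\nu)$, and so
$$4=(\nu,\nu)=4+\sum_{j\neq i}m_j(\nu)(\nu,\alpha_j).$$
Together with \eqref{levi}, this proves (3). The diagram $J=\supp\beta$ is connected. By (3), its fundamental weight at $\alpha_i$ is $\nu/2$, which has square length $1$. The only fundamental weights of square length $1$ in types $A$, $D$, $E$ are those of the vector representations of $D_k$ $(k\geq3)$, up to triality. This proves (4).
\end{proof}

For $A\subset S$, put $V_A=\bigoplus_{\alpha_i\in A}V_i/\C p_i$. We twist the $i$-th summand by the character $-\omega_i$ of $B$. Then the map
$$\fg\longrightarrow V_A,\qquad x\longmapsto(xp_i)_i,$$
is a homomorphism of $B$-modules. A vector of weight $-\nu$ in $V_A$ has a unique representative $(v_i)$ with $v_i\in V_i$ of weight $\omega_i-\nu$.

\begin{proposition}\label{socle}
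Let $v=(v_i)\in V_A$ be a vector of weight $-\nu$ whose class in $V_A/\fg$ is nonzero and killed by $\fn$. Put $J=\supp\nu$ and $I=A\cap J$. Then $(J,I)$ is a marked subdiagram, and $\omega_i-\nu=w_{0,J}(\omega_i)$ for every $\alpha_i\in I$.
\end{proposition}
\begin{proof}
We have $\fn v_i\subset\fg p_i$ for all $\alpha_i\in A$, and $v_i=0$ unless $\alpha_i\in I$.

\underline{Case 1:} $v_i\notin\fg p_i$ for some $i$. We apply Lemma \ref{one}, and must show that $I=\{\alpha_i\}$. Suppose that $\alpha_j\in I$ with $j\neq i$. Since $(\nu,\alpha_j)=0$, Lemma \ref{one}(3) for $V_j$ shows that $v_j\in\fg p_j$. As $\nu$ is not a root, $v_j=0$. By hypothesis and by Lemma \ref{one}(2), $e_iv$ is the image of a nonzero multiple of $f_\beta$. Its $j$-th component is nonzero, because $\alpha_j\in\supp\beta$. This contradicts $v_j=0$. So $(J,I)$ is of kind (D).

\underline{Case 2:} $v_i\in\fg p_i$ for all $i$. Then $\nu\in R^+$, and $v_i=c_if_\nu p_i$ for $\alpha_i\in I$. The scalars $c_i$ are not all equal. In particular, $\nu$ is not simple.

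Suppose that $(\nu,\alpha_j)>0$, so that $\nu-\alpha_j\in R^+$. Since $e_jv$ lies in the image of $\fg$, the $c_i$ are constant on $A\cap\supp(\nu-\alpha_j)$. This set must therefore be smaller than $I$. It follows that $\alpha_j\in I$, that $m_j(\nu)=1$, and that the $c_i$ are constant on $I\setminus\{\alpha_j\}$.

The identity $2=\sum_jm_j(\nu)(\nu,\alpha_j)$ shows that there are at least two such indices, say $j$ and $j'$. A third element of $I$ would make all the $c_i$ equal. So $I=\{\alpha_j,\alpha_{j'}\}$, and the same identity shows that $\nu$ is orthogonal to $J\setminus I$. Thus $\nu$ is the highest root of $J$, and it is the sum of two distinct fundamental weights of $J$. Hence $(J,I)$ is of kind (A).

For the last assertion, let $\varpi$ be the fundamental weight of $J$ at $\alpha_i\in I$. In both cases $\nu=\varpi-w_{0,J}(\varpi)=\omega_i-w_{0,J}(\omega_i)$.
\end{proof}

\section{Cohomology module $H^0$ of the normal sheaf}
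Fix $w\in W$, and write $X=X(w)$ and $A=A(w)$. Let $D_i=X(s_iw_0)$ and $\cL_i=\cO_{G/B}(D_i)$. We identify $H^0(G/B,\cL_i)$ with $V_i$, so that $p_i$ is an equation of $D_i$. Then
$$H^0(D_i,\cL_i)=V_i/\C p_i.$$
Since $p_i$ does not vanish at $w_0$, a nonzero vector of weight $u(\omega_i)$ does not vanish at $uw_0$, for any $u\in W$.

For $\alpha_i\in A$, put $y_i=w^{-1}s_iw_0$. Since $s_iw>w$, we have $l(w)+l(y_i)=l(s_iw_0)$.

\begin{lemma}\label{chow}
There is a homomorphism of $B$-modules $\kappa=(\kappa_i):H^0(X,N)\to V_A$ with the following properties.
\begin{enumerate}
\item For $x\in\fg$, the section of $N$ defined by $x$ is mapped to $(xp_i)_i$.
\item Let $z\leq w$, and suppose that the germ of $\phi\in H^0(X,N)$ at $z$ lies in $N'$. Then there is one element $x\in\fg$ such that $\kappa_i(\phi)-xp_i$ vanishes on $zX(y_i)$ for every $\alpha_i\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
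Let $Y=G\times^BX(y_i)$. Let $\pi:Y\to G/B$ be the projection and let $\mu:Y\to G/B$ be the product map. Since $\pi$ is locally trivial, $\widehat X=\pi^{-1}(X)$ is reduced, and its ideal sheaf is $\pi^*I_X$. As $\mu(\widehat X)=D_i$, we have
$$\mu^*p_i\in H^0(Y,\pi^*I_X\otimes\mu^*\cL_i).$$
For a local section $\phi:I_X\to\cO_X$ of $N$, apply $\pi^*\phi$ to $\mu^*p_i$. This defines an $\cO_X$-linear map
\begin{equation}\label{sheafmap}
N\longrightarrow\pi_*\big(\mu^*\cL_i|_{\widehat X}\big).
\end{equation}
It is $B$-equivariant up to the character $\omega_i$. By \eqref{rational}, the space of global sections of the target is $H^0(D_i,\cL_i)$. We let $\kappa_i$ be the induced map on global sections.

Proof of (1): Write locally $\mu^*p_i=\sum\pi^*(g_j)\sigma_j$, with $g_j\in I_X$ and $\sigma_j\in\mu^*\cL_i$. Both $\pi$ and $\mu$ are $G$-equivariant. By the Leibniz rule, $\mu^*(xp_i)=\sum\pi^*(xg_j)\sigma_j$ on $\widehat X$, as required.

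Proof of (2): Near $z$ write $\phi=\sum a_jx_j$, with $a_j\in\cO_{X,z}$ and $x_j\in\fg$. Put $x=\sum a_j(z)x_j$. Since \eqref{sheafmap} is $\cO_X$-linear, the images of $\phi$ and $x$ agree on the fibre $\pi^{-1}(z)$. The map $\mu$ identifies this fibre with $zX(y_i)$.
\end{proof}

\begin{proposition}\label{injective}
The homomorphism $\kappa$ is injective.
\end{proposition}
\begin{proof}
Otherwise its kernel contains a $B$-eigenvector $\phi\neq0$. The sheaf $N$ is torsion free and $BwB/B$ is dense in $X$, so $\phi$ has a nonzero value at $w$. Let
$$\Phi=\{\beta\in R^+:w^{-1}(\beta)>0\}.$$
The fibre of $N$ at $w$ is $\fg/(\fb+w\fb)$. It has basis $\{f_\beta:\beta\in\Phi\}$. So we may assume that $\phi(w)=f_\beta$ for some $\beta\in\Phi$.

\underline{Step 1:} $l(s_\beta w)=l(w)+1$.

For $\gamma\in\Phi$, the element $e_\gamma$ lies in the Lie algebra of the stabilizer of $w$ in $B$. Hence it kills $\phi(w)$. It follows that $\beta$ is not a sum of two elements of $\Phi$.

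Let $\Phi'$ be the set defined like $\Phi$, with $s_\beta w$ in place of $w$. The roots $\gamma>0$ with $s_\beta(\gamma)>0$ are permuted by $s_\beta$, so they contribute equally to $|\Phi|$ and $|\Phi'|$. The other positive roots are $\beta$ itself and pairs $\{\gamma,\gamma'\}$ with $\gamma+\gamma'=\beta$. Each pair has exactly one member in $\Phi$. Since $s_\beta(\gamma)=-\gamma'$, it also has exactly one member in $\Phi'$. Finally $\beta\in\Phi\setminus\Phi'$. Thus $|\Phi'|=|\Phi|-1$, which proves Step 1.

\underline{Step 2:} $\beta$ is a simple root.

By Step 1, $X$ is a prime divisor in $X'=X(s_\beta w)$. The $T$-stable curve joining $w$ to $s_\beta w$ lies in $X'$, and its tangent line at $w$ is spanned by $f_\beta$. So $\phi$ is tangent to $X'$ at $w$, and hence along $BwB/B$. Since $X$ is integral, the homomorphism $\phi:I_X\to\cO_X$ vanishes on $I_{X'}$.

Let $U$ be the smooth locus of $X'$. Then $\phi$ gives a nonzero section of the last term of the sequence
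$$0\longrightarrow\cO_U\longrightarrow\cO_U(X)\longrightarrow\cO_U(X)|_{X\cap U}\longrightarrow0 .$$
Since $X'$ is Cohen-Macaulay, Lemma \ref{codim} gives $H^0(U,\cO_U)=\C$ and $H^1(U,\cO_U)=H^1(X',\cO_{X'})=0$. Therefore this section lifts to a nonconstant rational function $g$ on $X'$, of weight $-\beta$, with $\fn g\subset\C$. The unipotent radical of $B$ has a dense orbit in $X'$, so it does not fix $g$. Hence $e_jg$ is a nonzero constant for some $j$. Comparing weights, we get $\beta=\alpha_j$.

\underline{Step 3:} We now have $\alpha_j\in\Phi\cap S=A$. The section of $N$ defined by $f_j$ is a $B$-eigenvector, because $[\fn,f_j]\subset\fb$. It has the same weight and the same value at $w$ as $\phi$, so it equals $\phi$. By Lemma \ref{chow}(1), $\kappa_j(\phi)=f_jp_j\neq0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{detect}
Let $\phi\in H^0(X,N)$ be a weight vector whose class in $H^0(X,N)/\fg$ is nonzero and killed by $\fn$. Then there is a marked subdiagram $(J,I)$ with $A\cap J=I$ and with the following property. If $z$ is the shortest element of $W_Jw$, then the germ of $\phi$ at $z$ does not lie in $N'$.
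\end{proposition}
\begin{proof}
Let $-\nu$ be the weight of $\phi$, and write $\kappa(\phi)=(v_i)$. By Lemma \ref{chow}(1) and Proposition \ref{injective}, $\kappa$ embeds $H^0(X,N)/\fg$ in $V_A/\fg$. So Proposition \ref{socle} applies to $(v_i)$. Let $(J,I)$ be the marked subdiagram which it gives.

The longest element of $W_Jw$ is $w_{0,J}z$. For $\alpha_i\in I$ we therefore have $s_iw\leq w_{0,J}z$, or equivalently $z^{-1}w_{0,J}w_0\leq y_i$. Thus
$$w_{0,J}w_0\in zX(y_i)\qquad\text{for every }\alpha_i\in I.$$

Suppose that the germ of $\phi$ at $z$ lies in $N'$, and take $x\in\fg$ as in Lemma \ref{chow}(2). The varieties $zX(y_i)$ are $T$-stable, so we may replace $x$ by its component of weight $-\nu$. Let $\alpha_i\in I$. The vector $v_i-xp_i$ has weight $w_{0,J}(\omega_i)$ and vanishes at the point $w_{0,J}w_0$. Hence it is zero. For $\alpha_i\in A\setminus I$, both $v_i$ and $xp_i$ are zero, since $m_i(\nu)=0$. So $\kappa(\phi)$ is the image of $x$, a contradiction.
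\end{proof}

\section{Deformations attached to marked subdiagrams}
Let $(J,I)$ be a marked subdiagram with $A(w)\cap J=I$. Write $w=uz$, where $u\in W_J$ and $z$ is the shortest element of $W_Jw$. For a root $\theta$ in the span of $J$, the roots $w^{-1}(\theta)$ and $u^{-1}(\theta)$ have the same sign. Consider the condition
\begin{equation}\label{active}
w^{-1}(\theta)<0\quad\text{for all }\theta\in\Theta(J,I).
\end{equation}
When it holds we shall deform $X(w)$ by smoothing a quadric cone. The idea is that of the constructions for Hermitian symmetric spaces in \cite{Cos,CR}.

Let $L$ be the derived group of the Levi subgroup of $P_J$, and let $B_L=B\cap L$. Let $Z\subset L/B_L$ be the Schubert variety of $u$. Let $Q\supset B_L$ be the parabolic subgroup of $L$ corresponding to $J\setminus I$. Define an $L$-module $E$ and vectors $v_t\in E$ $(t\in\C)$ as follows.
\begin{itemize}
\item[(A)] $E=\C^{k+1}\oplus(\C^{k+1})^*$ and $v_t=b_1+b_{k+1}^*+tb_{k+1}$.
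\item[(D)] $E=\C^{2k}$ and $v_t=b_1+tb_1^*$.
\end{itemize}
Here $b_j,b_j^*$ is the standard basis, with weights $\epsilon_j,-\epsilon_j$ and coordinates $x_j,x_j^*$. The quadratic form $q=\sum x_jx_j^*$ is $L$-invariant, and $q(v_t)=t$. The orbit $Lv_0$ is open in $\{q=0\}$. It fibres over $L/Q$, which is the hypersurface $q=0$ in $\PP^k\times\PP^k$ or in $\PP^{2k-1}$.

\begin{lemma}\label{linear}
There is a $B_L$-stable subspace $F\subset E$ such that, as a scheme,
$$Z=\{gB_L: g^{-1}v_0\in F\}.$$
If \eqref{active} fails, then $q|_F=0$. If \eqref{active} holds, then $q|_F$ has rank at least four and $v_0$ lies in its radical.
\end{lemma}
\begin{proof}
Since $u^{-1}(\alpha)<0$ for $\alpha\in J\setminus I$, the set $\overline{B_Lu^{-1}B_L}$ is the inverse image of the Schubert variety of $u^{-1}$ in $L/Q$. The map $g\mapsto g^{-1}v_0$ from $L$ to $\{q=0\}$ is smooth. So it suffices to recall how these Schubert varieties are cut out, as reduced schemes, by linear subspaces $F$.

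\underline{Kind (A):} Write $u^{-1}(\epsilon_1-\epsilon_{k+1})=\epsilon_a-\epsilon_c$. Then
$$F=\langle b_1,\ldots,b_a,\ b_c^*,\ldots,b_{k+1}^*\rangle.$$
If $a<c$, then $q|_F=0$. Condition \eqref{active} says that $a>c$, and then $q|_F=\sum_{j=c}^ax_jx_j^*$. Since $u^{-1}(\gamma_1)$ and $u^{-1}(\gamma_k)$ are positive, we have $a\leq k$ and $c\geq2$. So $v_0$ lies in the radical.

\underline{Kind (D):} If $u^{-1}(\epsilon_1)=\epsilon_a$, then $F=\langle b_1,\ldots,b_a\rangle$. If $u^{-1}(\epsilon_1)=-\epsilon_k$, then $F=\langle b_1,\ldots,b_{k-1},b_k^*\rangle$. In both cases $q|_F=0$. Otherwise $u^{-1}(\epsilon_1)=-\epsilon_c$ with $c<k$, and
$$F=\langle b_1,\ldots,b_k,\ b_c^*,\ldots,b_k^*\rangle,\qquad q|_F=\sum_{j=c}^kx_jx_j^*.$$
Here $c\geq2$, since $u^{-1}(\gamma_1)>0$. So $v_0$ lies in the radical.

It remains to check that this last case is equivalent to \eqref{active}. Write $u^{-1}(\epsilon_j)=\pm\epsilon_{\sigma(j)}$. For $j<k$, the two roots $u^{-1}(\epsilon_j\pm\epsilon_k)$ are both negative if and only if $u^{-1}(\epsilon_j)=-\epsilon_{\sigma(j)}$ and $\sigma(j)<\sigma(k)$. This holds for $2\leq j<k$. So $\sigma(k)$ is the largest index different from $\sigma(1)$. Since $\Theta(J,I)=\{\epsilon_1\pm\epsilon_k\}$, the equivalence follows on taking $j=1$.
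\end{proof}

\begin{proposition}\label{deform}
\
\begin{enumerate}
\item If \eqref{active} fails, then $X(w)$ is smooth at $z$.
\item If \eqref{active} holds, then $X(w)$ has a flat deformation over a smooth curve whose class in $T^1(X(w))$ is nonzero.
\end{enumerate}
\end{proposition}
\begin{proof}
The product map
$$\mu:L\times^{B_L}X(z)=P_J\times^BX(z)\longrightarrow X(w_{0,J}z)$$
is birational and $P_J$-equivariant. So it is an isomorphism over the open orbit $P_JzB/B$. Let $\widehat Z$ be the inverse image of $Z$ in $L\times^{B_L}X(z)$. Then $\mu$ maps $\widehat Z$ onto $X(w)$, and this map is an isomorphism over a neighbourhood of $z$. The point above $z$ is $[1,z]$.

Proof of (1): By Lemma \ref{linear}, $F$ is contained in $\{q=0\}$, and so $Z$ is smooth. The projection $\widehat Z\to Z$ is smooth at $[1,z]$. Hence $X(w)$ is smooth at $z$.

Proof of (2): Consider
$$\mathcal Z=\{(gB_L,t):g^{-1}v_t\in F\}\subset L/B_L\times\mathbb A^1.$$
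It is the zero scheme of a section of a vector bundle of rank $\dim E/F$. Its fibre at $t=0$ is $Z$. As $q|_F\neq0$, the codimension of $Z$ in $L/B_L$ equals this rank. Hence $\mathcal Z$ is flat over a neighbourhood $\Delta$ of $0$, and we restrict it to $\Delta$.

Let $\widehat{\mathcal Z}$ be its inverse image in $(L\times^{B_L}X(z))\times\Delta$. This is a flat deformation of $\widehat Z$. We blow it down as in \cite{Wahl}. Write again $\mu:\widehat{\mathcal Z}\to G/B\times\Delta$, and push forward the sequence
$$0\longrightarrow\cO_{\widehat{\mathcal Z}}\overset{t}{\longrightarrow}\cO_{\widehat{\mathcal Z}}\longrightarrow\cO_{\widehat Z}\longrightarrow0.$$
By \eqref{rational} and Nakayama's lemma, $R^1\mu_*\cO_{\widehat{\mathcal Z}}$ vanishes near $t=0$. Therefore $\mathcal X=\operatorname{Spec}\mu_*\cO_{\widehat{\mathcal Z}}$ is flat over $\Delta$, with special fibre $X(w)$. Near $z$ it is isomorphic to $\widehat{\mathcal Z}$.

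Choose a local section $g$ of $L\to L/B_L$ passing through $1$. On $\mathcal Z$ we have $g^{-1}v_t\in F$, and $v_0$ lies in the radical of $q|_F$. Hence
$$t=q(g^{-1}v_t)=q(g^{-1}v_t-v_0)\qquad\text{on }\mathcal Z.$$
So $t$ lies in the square of the maximal ideal of $\mathcal Z$ at $(B_L,0)$, and therefore in the square of the maximal ideal of $\mathcal X$ at $z$. If $\mathcal X$ were trivial modulo $t^2$, it would have a tangent vector at $z$ on which $dt\neq0$. Thus its class in $T^1(X(w))$ is nonzero.
\end{proof}

\section{Main Theorem}
We can now prove Theorems A and B.

\begin{theorem}\label{main}
We have $H^1(X,T_X)=0$ for all Schubert varieties $X=X_P(w)$ of $G$ if and only if $G$ is simply laced.
\end{theorem}
\begin{proof}
Proof of ($\Longrightarrow$): Suppose that $G$ is not simply laced. There are simple roots $\alpha,\beta$ with $\langle\beta,\alpha^\vee\rangle=-d$ and $d\geq2$. Then $X(s_\alpha s_\beta)$ is the Hirzebruch surface $\mathbb F_d$, and $\dim H^1(\mathbb F_d,T_{\mathbb F_d})=d-1$.

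Proof of ($\Longleftarrow$): By Lemma \ref{T1}, $H^1(X,T_X)$ is the $B$-submodule $H^0(X(w),N')/\fg$ of $H^0(X(w),N)/\fg$. Suppose that it is nonzero. Then it contains a $B$-eigenvector, which we lift to a weight vector $\phi\in H^0(X(w),N')$. Every germ of $\phi$ lies in $N'$. This contradicts Proposition \ref{detect}.
\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be simply laced. Then $T^1(X_P(w))\neq0$ if and only if there is a marked subdiagram $(J,I)$ with $A(w)\cap J=I$ which satisfies \eqref{active}.
\end{theorem}
\begin{proof}
By Lemma \ref{T1}, we may assume that $P=B$. If there is such a marked subdiagram, then $T^1(X(w))\neq0$ by Proposition \ref{deform}(2).

Conversely, suppose that $T^1(X(w))\neq0$, and apply Proposition \ref{detect} to a lift of a $B$-eigenvector. We obtain a marked subdiagram $(J,I)$ with $A(w)\cap J=I$ such that $N'\neq N$ at the shortest element $z$ of $W_Jw$. So $X(w)$ is singular at $z$. By Proposition \ref{deform}(1), condition \eqref{active} holds.
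\end{proof}

\begin{example}
Let $G=SL_{n+1}$, and write $w^{-1}$ in one-line notation. Then $X(w)$ fails to be rigid exactly when $w^{-1}$ has consecutive entries of one of the following forms:
\begin{itemize}
\item $c_1<c_2>c_3>\cdots>c_k<c_{k+1}$, with $c_1>c_{k+1}$;
\item $c_1,c_2,c_3,c_4$, in the same relative order as $4231$.
\end{itemize}
For instance, $X(52341)$ is singular and rigid.
\end{example}

Finally, first order deformations are determined by what they do at a single point.

\begin{corollary}
Let $G$ be simply laced and let $X=X_P(w)$. A first order deformation of $X$ is trivial if and only if it induces the trivial deformation of the local ring of $X$ at the $B$-fixed point $o$.
\end{corollary}
\begin{proof}
Let $\mathcal T^1=\mathcal Ext^1(\Omega_X,\cO_X)$. The kernel of $T^1(X)\to\mathcal T^1_o$ is a $B$-submodule. If it is nonzero, it contains a $B$-eigenvector $\eta$. The image of $\eta$ in $H^0(X,\mathcal T^1)$ has a closed $B$-stable support which does not contain $o$. So this support is empty, and $\eta\in H^1(X,T_X)$. By Theorem \ref{main}, $\eta=0$, a contradiction.
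\end{proof}

\end{document}
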